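\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathcal H}}
\def\JJ{{\mathcal J}}
\def\SL{\operatorname{SL}}
\def\Mp{\operatorname{Mp}}
\def\ord{\operatorname{ord}}
\def\ini{\operatorname{in}}
\def\dep{\operatorname{dep}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\begin{document}
\title[The Range of the Canonical Height]{The Range of the Canonical Height on Complex Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rational number greater than $1/6$ is the canonical height of a section of a complex elliptic surface, and that these heights are dense in $[1/8,\infty)$. Over base curves of any fixed genus the heights form a discrete set. In particular, the analogue for elliptic surfaces of Boyd's conjecture on the range of Mahler's measure is false. The proof constructs irreducible Jacobi forms with prescribed Newton polygons.
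\end{abstract}

\maketitle

\section{Introduction}

This article asks which numbers are canonical heights. Let $C$ be a smooth connected complex projective curve, $E$ an elliptic curve over $\C(C)$ with nonconstant $j$-invariant, and $P\in E(\C(C))$ a point of infinite order. In Shioda's normalization \cite{Shioda}, the canonical height of $P$ is the positive rational number
\begin{equation}\label{shioda}
\<P,P\>=2\chi+2(P\cdot O)-\sum_{v}\operatorname{contr}_v(P),
\end{equation}
where $\chi$ is the holomorphic Euler characteristic of the elliptic surface. Let $\HH$ be the set of all these numbers as $C$, $E$ and $P$ vary.

The height $\<P,P\>$ is not divided by the degree of a field of definition, so it is the counterpart of the logarithmic Mahler measure of an algebraic number. Boyd \cite{Boyd} conjectured that the Mahler measures of integer polynomials in any number of variables form a closed set. The measures of algebraic numbers would then have countable closure and be nowhere dense. We show that $\HH$ behaves in the opposite way.

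\begin{thm}\label{main}
\begin{itemize}
\item[(1)] The set $\HH$ is dense in $[1/8,\infty)$.
\item[(2)] Every rational number greater than $1/6$ belongs to $\HH$.
\end{itemize}
\end{thm}

Earlier results on the values of the height fix an invariant of the surface or of its base. The least heights for $\chi=1,2,3$ are $1/30$, $11/420$ and $23/840$, by work of Oguiso and Shioda \cite{OS}, Nishiyama \cite{Ni} and Elkies \cite{El}. Hindry and Silverman \cite{HS} proved that $\<P,P\>\ge c\chi$, with $c>0$ depending only on the genus of $C$. Since $\chi$ bounds the denominator in (\ref{shioda}), \emph{the heights that occur in any one genus form a discrete set}. The recent lower bounds in \cite{Sil,LY,GG} also depend on the base curve or on its degree, and so do not decide whether $\HH$ itself is discrete. We have not seen the question posed in print for variable genus. Theorem~\ref{main} determines $\HH$ above $1/6$ and its closure above $1/8$. We do not determine either set below these bounds.

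A section is cut out by an irreducible Jacobi form $\phi$ of some weight~$k$, and its height is
$$
\frac{k}{12}-\int_0^1\ord(\phi;x)\,dx .
$$
Here $\ord$ is the valuation of Gritsenko, Skoruppa and Zagier \cite{GSZ}, which encodes the convex hull of the support of $\phi$, see Gritsenko, Poor and Yuen \cite[\S4]{GPY}. This is a formula of Mahler type. Related formulae appear in \cite{dJLS} for divisors on abelian varieties and in \cite{vHS} for degrees of modular units; we prove the version that we need in section~4. The problem is then to prescribe the convex hull. By Borcherds' duality theorem \cite{Bo}, the obstructions are cusp forms of weight one half at height $1/6$ and of weight one at height $1/8$. There are few of these, and that gives density. To reach an exact value we replace $z$ by a large multiple of $z$ and splice together two convex hulls in the required proportion.

\section{Examples, including heights that accumulate}

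We borrow the notation $d_\phi=k/12-\ord(\phi)$ and $h(\phi)=\int_0^1d_\phi$ from section~3. By Proposition~\ref{height}, the function $h$ is additive and nonnegative, and an irreducible $\phi$ with $0<h(\phi)<1/3$ has $h(\phi)\in\HH$. Let $\eta$ be the Dedekind eta function, $\vartheta$ the odd Jacobi theta function, and $\vartheta_\ell(\tau,z)=\vartheta(\tau,\ell z)$. For a theta block $\phi=\eta^u\prod\vartheta_\ell^{f(\ell)}$ we have, by \cite{GSZ},
\begin{equation}\label{block}
d_\phi(x)=-\tfrac12\sum_\ell f(\ell)\bar B_2(\ell x),\qquad h(\phi)=0,
\end{equation}
where $\bar B_2$ has period one and equals $x^2-x+\frac16$ on $[0,1]$.
\smallskip

{\bf Index 1.} The weak Jacobi form $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ has $d_\phi=x-x^2$ on $[0,1]$, so $h=1/6$. It vanishes where $\wp$ does. The corresponding section is $(0,t)$ on $y^2=x^3+tx+t^2$. The reducible fibers have types $III$ and $IV^*$, and (\ref{shioda}) gives $2-\frac12-\frac43=\frac16$.
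\smallskip

{\bf Index 12.} Let $\alpha=\vartheta_1\vartheta_6/(\vartheta_2\vartheta_3)$ and $\beta=\vartheta_5/\vartheta_1$. On $[0,\frac12]$ the graph of $(d_\alpha-d_\beta)_+$ is a single triangle, with base $[\frac13,\frac12]$ and height $\frac15$. A very general combination of $\alpha$ and $\beta$ thus has $h=1/30$, the value of Oguiso and Shioda.
\smallskip

{\bf Index $n^2+5$.} Let $6\mid n$, and take
$$
\alpha=\vartheta_{n+1}\vartheta_{n-1}\vartheta_2^2/\eta^{12},\qquad
\beta=\vartheta_3\vartheta_1\vartheta_n^2/\eta^{12},\qquad
\frac\alpha\beta=\frac{\wp(nz)-\wp(z)}{\wp(2z)-\wp(z)} .
$$
Write $\|x\|$ for the distance from $x$ to $\Z$. The order of $\wp(az)-\wp(bz)$ at $x$ is $\min(\|ax\|,\|bx\|)$. So a very general combination $\phi_n$ of $\alpha$ and $\beta$ has $h(\phi_n)=\int_0^1(\mu(x)-\|nx\|)_+\,dx$, where $\mu(x)=\min(\|x\|,\|2x\|)$. The integrand consists of triangles above the points $i/n$. Where $\mu$ has slope $\sigma$ the area is $\mu(i/n)^2n/(n^2-\sigma^2)$, and at $\pm\frac13$ it is $\frac1{18}(\frac1{n+1}+\frac1{n+2})$. The sum is
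$$
h(\phi_n)=\frac1{27}+\frac2{81}\left(\frac1{n^2-1}+\frac2{n^2-4}\right)<\frac1{25}.
$$
These numbers are distinct, and each is a sum of elements of $\HH$. Hence $\HH\cap(0,\frac1{25})$ is infinite. This already shows that $\HH$ is not discrete, by a limit of the kind studied in \cite{Boyd}.

\section{Jacobi forms, valuations and principal parts}

Put $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and $\zeta=e(z)$. For even $k$ and integral $m\ge0$, let $J^!_{k,m}$ be the space of weakly holomorphic Jacobi forms $\phi=\sum c(n,r)q^n\zeta^r$ of weight $k$ and index $m$; thus $n$ is bounded below on the support. By \cite[Theorem 9.3]{EZ} these spaces make up the bigraded ring
$$
\JJ=\C[E_4,E_6,\Delta^{-1}][A,B],\qquad A=\vartheta^2/\eta^6,\quad B=\phi_{0,1}.
$$
This is a unique factorization domain with units $c\Delta^a$, and the factors of a Jacobi form are Jacobi forms. The quotient $B/A$ is a constant multiple of $\wp$. The ratios of forms of equal weight and index make up the field $\C(j,X)$, where $X=BE_4/(AE_6)$.

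For $\phi\neq0$ and $x\in\R$ set
$$
\ord(\phi;x)=\min_{c(n,r)\ne0}(n+rx+mx^2),\qquad
d_\phi(x)=\frac k{12}-\ord(\phi;x).
$$
The function $d_\phi$ is continuous, even, piecewise quadratic and of period one, and $d_\phi(x)+mx^2$ is convex. We call $h(\phi)=\int_0^1d_\phi(x)\,dx$ the \emph{height} of $\phi$. Let $\ini_x(\phi)$ be the Laurent polynomial $\sum c(n,r)\zeta^r$, summed over the pairs that attain the minimum. Multiplying the terms of least order gives the valuation property of \cite{GSZ} and \cite[\S4]{GPY}:
$$
d_{\phi\psi}=d_\phi+d_\psi,\qquad \ini_x(\phi\psi)=\ini_x(\phi)\ini_x(\psi).
$$
The polynomial $\ini_x(\phi)$ is a monomial except at the corners of $d_\phi$, of which there are finitely many modulo one. If $m>0$ there is at least one corner, because $d_\phi$ is periodic.

\begin{df}
Fix $k$ and $m\ge1$. A \emph{position} is a class $p$ of pairs $(n,r)\in\Z^2$ with given values of $r^2-4mn$ and of $\pm r\bmod 2m$. Its depth and its profile are
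$$
\dep(p)=\frac k{12}+\frac{r^2}{4m}-n,\qquad
d_p(x)=\dep(p)-\min_{(n,r)\in p}m\Bigl(x+\frac r{2m}\Bigr)^2 .
$$
\end{df}

The coefficient $c(n,r)$ depends only on the position, and $d_\phi$ is the maximum of $d_p$ over the positions in the support of $\phi$. The minimum that defines $d_p(x)$ is attained by a single pair when $x\notin\frac12\Z$. For a bounded function $d$, let $V(d)\subseteq J^!_{k,m}$ be the space of forms supported on the positions with $d_p\le d$. It has finite dimension. An element of a finite dimensional space is \emph{very general} if it avoids a suitable countable union of proper subvarieties. The support of a very general form contains the support of every form in the space.

\begin{lm}\label{cover}
Let $0<\eps<1$. There are an integer $L$ and a finite union $U\subset\R/\Z$ of closed intervals, of measure less than $\eps$ and containing $0$ and $\frac12$, with the following property. For all large $m$, all even $k$, all $t\in\R$ and all $x\notin U$, there is a position $p$ with
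$$
t-\eps<d_p(x)\le\dep(p)\le t
$$
that contains a pair $(n,r)$ with $|r+2mx|\le L+1$. A given position serves in this way for a set of $x$ of measure at most $(2L+2)/m$. In particular, at least $(1-\eps)m/(2L+2)$ positions have depth in $(t-\eps,t]$.
\end{lm}

\begin{proof}
The largest gap between the points $0,x,\dots,Lx$ of $\R/\Z$ is a continuous piecewise linear function of $x$. For irrational $x$ it decreases to zero as $L$ grows. Let $U$ be the set where this gap is at least $\eps/2$, with $L$ so large that $U$ has measure less than $\eps$. Given $x\notin U$, put $r_0=\lfloor-2mx\rfloor$. For $r=r_0+i$ with $0\le i\le L$ we have
$$
\frac{r^2}{4m}=\frac{r_0^2}{4m}-ix+O\Bigl(\frac{L^2}m\Bigr),\qquad
m\Bigl(x+\frac r{2m}\Bigr)^2=O\Bigl(\frac{L^2}m\Bigr).
$$
Choose $i$ and $n$ so that $\frac k{12}+\frac{r_0^2}{4m}-ix-n$ lies in $(t-\frac34\eps,t-\frac14\eps)$. The position of $(n,r)$ is as required. The remaining assertions hold because a position determines $\pm r/2m$ modulo one.
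\end{proof}

A form has only finitely many nonzero coefficients of depth greater than~$t$. Let $\iota(k,m,t)$ be the codimension of the image of the coefficient map
$$
J^!_{k,m}\longrightarrow\bigoplus_{\dep(p)>t}\C .
$$
We compute it by the following consequence of Serre duality.

\begin{thm}[{\cite[Theorem 3.1]{Bo}}]\label{duality}
Let $\kappa\in\frac12\Z$, and let $\rho$ be a representation of $\Mp_2(\Z)$ with finite image. Consider a finite vector valued series in negative powers of $q$ that transforms in weight $\kappa$ and type $\rho$ under the stabilizer of $\infty$. It is the principal part of a weakly holomorphic modular form of this weight and type if and only if its product with every cusp form of weight $2-\kappa$ and dual type has constant term zero.
\end{thm}

Let $\rho_m$ be the unitary representation on $\C^{2m}$ by which the vector of theta series $\theta_{m,\nu}=\sum_{r\equiv\nu\,(2m)}q^{r^2/4m}\zeta^r$ transforms. The theta decomposition $\phi=\sum_\nu f_\nu\theta_{m,\nu}$ of \cite[\S5]{EZ} identifies $J^!_{k,m}$ with the weakly holomorphic forms $f$ of weight $k-\frac12$ and type dual to $\rho_m$. A position $p$ occurs in $f$ with the exponent $\frac k{12}-\dep(p)$. We write $\sigma_0(m)$ for the number of divisors of $m$ and $v_\eta$ for the character of $\eta$.

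\begin{prop}\label{obstruct}
\begin{itemize}
\item[(1)] We have $\iota(2,m,\frac16)\le\sigma_0(m)$. For prime $m$ we have $\iota(2,m,\frac16)=0$.
\item[(2)] For fixed $t>\frac18$ we have $\iota(-2,m,t)=o(m)$ as $m\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
For $k=2$ the positions of depth greater than $\frac16$ make up the principal part of $f$. The obstructions are therefore the cusp forms of weight $\frac12$ and type $\rho_m$. The space of all holomorphic forms of this weight and type has dimension $\lceil\sigma_0(m)/2\rceil$. This is Skoruppa's form \cite{Sk} of the Serre--Stark theorem, see also \cite[Lemma 2.1]{BS}. For prime $m$ that space is spanned by $(\theta_{m,\nu}(\tau,0))_\nu$, which is not a cusp form. This proves (1).

For $k=-2$ the form $\eta^7f$ has weight one. Its principal part is related to the coefficients of depth greater than $\frac18$ by a unipotent triangular substitution. So the linear relations among these coefficients come from the cusp forms $g$ of weight one and type $\rho_m\otimes v_\eta^{-7}$. The relation given by $g$ involves only depths greater than $t$ exactly when all exponents of $g$ exceed $t-\frac18$. Thus (2) follows from Lemma~\ref{weightone}, which is proven in section~5.
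\end{proof}

\section{Heights of Jacobi Forms}

Call an irreducible Jacobi form a \emph{torsion form} if it vanishes identically on $z=a\tau+b$ for some $a,b\in\Q$. Up to units there are countably many torsion forms.

\begin{prop}\label{height}
Let $\phi\in J^!_{k,m}$ be irreducible in $\JJ$.
\begin{itemize}
\item[(1)] If $m=0$ then $h(\phi)$ is $\frac13$, $\frac12$ or $1$.
\item[(2)] If $\phi$ is a torsion form then $h(\phi)=0$.
\item[(3)] In all other cases $h(\phi)\in\HH$ and $h(\phi)\ge1/(12\,m!)$.
\end{itemize}
Hence the height of every nonzero Jacobi form is rational and nonnegative.
\end{prop}

\begin{proof}
Units have height zero. Up to units, the irreducible forms of index zero are $E_4$, $E_6$ and $j-c$ with $c\ne0,1728$, and this gives (1). We have $h(A)=0$ by (\ref{block}).

Every other irreducible $\phi$ is the product of $A^m$, a meromorphic modular form, and an irreducible polynomial in $X$ of degree $m$ over $\C(j)$. A root of this polynomial generates the function field of a curve $C$ of degree $m$ over the $j$-line. Take a Weierstrass equation over $\C(j)$ with abscissa $X$. After a quadratic twist over $\C(C)$, the root is the abscissa of a point $P$ on an elliptic curve $E$ over $\C(C)$ with invariant $j$. Outside a finite set $S\supseteq\{0,1728\}$ of values of $j(\tau)$, the zeros of $\phi(\tau,\cdot)$ are the points $\pm P(v)$ for $v\in C$ above $j(\tau)$. So $\phi$ is a torsion form exactly when $P$ has finite order. If $P$ has infinite order, we enlarge $S$ so that, outside $S$, these $2m$ zeros are distinct, $C$ is unramified and $E$ has good reduction.

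Let $N$ be a large prime, and let $(a,b)$ run over $(N^{-1}\Z/\Z)^2$ in
$$
\Psi_N(\tau)=\prod_{a,b}e(ma^2\tau)\,\phi(\tau,a\tau+b).
$$
No factor vanishes identically, and $\Psi_N^{N^2}$ is a weakly holomorphic modular form of weight $kN^4$ for $\SL_2(\Z)$, see \cite[\S1]{EZ}. The order in $q$ of a factor is $\ord(\phi;a)$ unless $e(b)$ is a root of $\ini_a(\phi)$. There are only finitely many such pairs $(a,b)$ in $(\R/\Z)^2$, and their factors do not depend on $N$. So $\Psi_N$ has order $N^2\int_0^1\ord(\phi;x)\,dx+O(N)$ at infinity. By the valence formula, its weighted number of zeros in a fundamental domain is
\begin{equation}\label{valence}
N^2h(\phi)+O(N).
\end{equation}

The zeros above $S$ contribute $O(1)$. Indeed, $\phi(\tau_0,\cdot)$ has finitely many zeros modulo periods, each lies on at most one torsion section, and the order of vanishing along that section does not depend on $N$. If $P$ has finite order then $\Psi_N$ has no other zeros, which proves (2).

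Suppose that $P$ has infinite order. The order of $\Psi_N$ at a point $\tau_0$ not above $S$ is $2\sum_v(NP\cdot O)_v$, summed over the $v\in C$ above $j(\tau_0)$. At any fixed $v\in C$ the number $(NP\cdot O)_v$ is bounded independently of $N$, since multiplication by a nonzero integer is an automorphism of the formal group in characteristic zero. By (\ref{shioda}), the quantity (\ref{valence}) therefore equals
$$
2(NP\cdot O)+O(1)=N^2\<P,P\>+O(1),
$$
and so $h(\phi)=\<P,P\>$. Finally, the local term in (\ref{shioda}) lies in $\frac1{12}\Z$ at an additive fiber and in $\frac1w\Z$ at a fiber of type $I_w$, where $w\le\deg j=m$.
\end{proof}

Call a finite dimensional space $V\subseteq J^!_{k,m}$ \emph{big} if the ratios of its elements generate a field of transcendence degree two.

\begin{lm}\label{bertini}
Let $V$ be big, and suppose that the greatest common divisor of its elements has height zero. Then $h(\phi)\in\HH$ for very general $\phi\in V$.
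\end{lm}

\begin{proof}
We may divide by the greatest common divisor. After division by a fixed monomial in $A$ and $E_6/E_4$, the elements of $V$ become regular functions without a common factor on the surface $\{(j,X):j\ne0,1728\}$. They define a map with two dimensional image, so the general member is irreducible by Bertini's theorem. A very general $\phi$ is not divisible by $E_4$, $E_6$ or any torsion form. It is therefore irreducible in $\JJ$. Its index is positive because $V$ is big, and Proposition~\ref{height} applies.
\end{proof}

\begin{lm}\label{big}
Let $c>0$ and let $m$ be large in terms of $c$. If $V\subseteq J^!_{k,m}$ has finite dimension at least $cm$, and its very general element has height at most one, then $V$ is big.
\end{lm}

\begin{proof}
Otherwise, by L\"uroth's theorem for subfields of $\C(j,X)$ of transcendence degree one, the ratios generate a field $\C(\alpha/\beta)$. We take $\alpha$ and $\beta$ to be coprime forms of equal weight and index. Then $V=\psi\cdot W(\alpha,\beta)$, where $\psi$ is a greatest common divisor of $V$ and $W$ is a space of binary forms without a common root, of degree $s\ge cm-1$. A very general $\phi\in V$ is a constant multiple of $\psi\prod_{i=1}^s(\alpha-c_i\beta)$, where the $c_i$ avoid any given countable set.

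At most one of the forms $\alpha-c'\beta$ is a unit, and each torsion form divides at most one of them. So each $\alpha-c_i\beta$ has an irreducible factor that is not a torsion form, of index at most $m/s\le2/c$. Proposition~\ref{height} gives $h(\phi)\ge s/(12\lfloor2/c\rfloor!)$, which exceeds one for large $m$.
\end{proof}

\section{Forms of Weight One}

The following bound is a limit multiplicity argument in the manner of DeGeorge and Wallach \cite{DW}. Note that $\rho=\rho_m\otimes v_\eta^{-7}$ is a unitary representation of $\Gamma=\SL_2(\Z)$ itself.

\begin{lm}\label{weightone}
Fix $a>0$. The space of holomorphic forms of weight one and type $\rho$ whose exponents all exceed $a$ has dimension $o(m)$ as $m\to\infty$.
\end{lm}

\begin{proof}
We first show that
\begin{equation}\label{trace}
\tr\rho(\gamma)=O_\gamma(\sqrt m)\qquad\text{for }\gamma\in\Gamma,\ \gamma\ne1 .
\end{equation}
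For $u\in(\Z/2m\Z)^2$ let $W_u$ send the basis vector $\mathbf e_\nu$ to $e(u_2\nu/2m)\mathbf e_{\nu+u_1}$. These operators form a basis of $\operatorname{End}(\C^{2m})$. Conjugation by $\rho(\gamma)$ permutes them, up to scalars of modulus one, through the standard linear action of $\Gamma$ on $(\Z/2m\Z)^2$; this is checked on the two generators of $\Gamma$. The trace of this conjugation is $|\tr\rho(\gamma)|^2$. It is at most the number of fixed vectors $u$, which is $O_\gamma(m)$.

Let $G=\SL_2(\R)$, with factor of automorphy $J(x,\tau)=c\tau+d$. Lift a form $g$ of weight one to $F(x)=J(x,i)^{-1}g(xi)$, so that $F(\gamma x)=\rho(\gamma)F(x)$. Let $\omega$ be the lift of the function $2i/(\tau+i)$. Then $|\omega(y)|=1/\cosh(s/2)$, where $s$ is the hyperbolic distance from $i$ to $yi$. Let $\omega_R$ equal $\omega$ for $s\le R$ and zero elsewhere. Its squared norm $\Lambda_R$ is a constant multiple of $\int_0^R\tanh(s/2)\,ds$, so $\Lambda_R\to\infty$. The quotient $F(xy)/\omega(y)$ is a holomorphic function of $yi$, and the mean value property gives
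$$
\Lambda_RF(x)=\int_GF(xy)\overline{\omega_R(y)}\,dy=\int_{\Gamma\backslash G}K(x,y)F(y)\,dy,
$$
where $K(x,y)=\sum_\gamma\overline{\omega_R(x^{-1}\gamma y)}\rho(\gamma)$.

Let $F_1,\dots,F_n$ be the lifts of an orthonormal basis of our space. Bessel's inequality, applied to each row of $K(x,\cdot)$, gives
$$
\Lambda_R^2\sum_i|F_i(x)|^2\le\sum_{\gamma}\tr\rho(\gamma)\int_G\overline{\omega_R(x^{-1}\gamma y)}\,\omega_R(x^{-1}y)\,dy .
$$
The identity contributes $2m\Lambda_R$. For $x$ in a compact set $\Omega$ only finitely many other $\gamma$ contribute, so by (\ref{trace})
\begin{equation}\label{bergman}
\sum_i|F_i(x)|^2\le\frac{2m}{\Lambda_R}+O_{R,\Omega}(\sqrt m)\qquad(x\in\Omega).
\end{equation}

It remains to control the cusp. For $g$ in our space and $y>0$, put $M(y)=\int_0^1|g(u+iy)|^2du$. Parseval's formula gives $M(y+s)\le e^{-4\pi as}M(y)$ for $s\ge0$. Hence
$$
\int_Y^\infty M(y)\frac{dy}y\le e^{-4\pi a(Y-1)}\int_1^\infty M(y)\frac{dy}y .
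$$
For a suitable $Y=Y(a)$, at least half of the mass of each $F_i$ thus lies over the part of the standard fundamental domain with $\operatorname{Im}\tau\le Y$. Integrating (\ref{bergman}) over this compact set gives $\limsup n/m\le4\operatorname{vol}(\Gamma\backslash G)/\Lambda_R$. Now let $R\to\infty$.
\end{proof}

\section{Proof of Density}

We prove that $\HH$ is dense in $[\frac18,\frac16]$. Together with item (2) of Theorem~\ref{main}, which is proven in the next section, this gives item (1).

Fix $t\in(\frac18,\frac16]$ and $0<\eps<t-\frac18$, and take $L$ and $U$ from Lemma~\ref{cover}. Let $m\equiv1\bmod4$ be a large prime, and let $V=V(t)\subseteq J^!_{-2,m}$ be the space of forms supported in depth at most $t$. Write $2m=a^2+b^2$ with $a$ and $b$ odd and positive. By (\ref{block}), the theta block
$$
\Theta=\vartheta_a\vartheta_b/\eta^6\in J^!_{-2,m}
$$
satisfies $-\frac16\le d_\Theta\le\frac1{12}$ and $h(\Theta)=0$. So $\Theta\in V$, and the greatest common divisor of $V$ has height zero.

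Let $\Pi$ be the set of positions with depth in $(t-\eps,t]$. The image of $V$ in $\C^\Pi$ has codimension at most $\iota(-2,m,t-\eps)$, which is $o(m)$ by Proposition~\ref{obstruct}. This has two consequences. First, Lemma~\ref{cover} gives $\dim V\ge cm$ with $c>0$ independent of $m$. Second, all but $o(m)$ positions of $\Pi$ lie in the support of a very general $\phi\in V$. By Lemma~\ref{cover} again, $d_\phi>t-\eps$ outside a set of measure at most $\eps+o(1)$. We also have $-\frac16\le d_\Theta\le d_\phi\le t$ everywhere. So, for large $m$,
$$
t-2\eps\le h(\phi)\le t .
$$
The space $V$ is big by Lemma~\ref{big}, and $h(\phi)\in\HH$ by Lemma~\ref{bertini}. \qed

\section{Proof of Main Theorem}

This section proves item (2) of Theorem~\ref{main}. All Jacobi forms here have weight two. We begin with a space whose heights are just above~$\frac16$.

\begin{prop}\label{seed}
Let $0<\eps<\frac1{24}$ and let $m$ be a large prime. There is a form $\phi_0\in J^!_{2,m}$ such that $d_0=d_{\phi_0}$ has the following properties.
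\begin{itemize}
\item[(1)] We have $d_0>\frac16$ everywhere, and $h(\phi_0)<\frac16+4\eps$.
\item[(2)] For each $x\in\R$ there is a $\phi\in V(d_0)$ for which $\ini_x(\phi)$ is a monomial.
\item[(3)] The space $V(d_0)$ is big.
\end{itemize}
\end{prop}

\begin{proof}
Take $U$ from Lemma~\ref{cover}. Let $\Sigma$ consist of the positions with depth in $(\frac16,\frac16+\eps]$, together with the positions with depth in $(\frac16+1,\frac16+2]$ that contain a pair for which $-r/2m$ is within $1/m$ of $U$. Put $d_0=\max_{p\in\Sigma}d_p$.

For every $x$ there is a $p\in\Sigma$ such that $d_p(x)>\frac16$ and the minimum defining $d_p(x)$ is attained by a single pair. For $x\notin U$ this is Lemma~\ref{cover}, since $x\notin\frac12\Z$. For $x\in U$ we take $r$ nearest to $-2mx$ and choose $n$ so that the depth lies in $(\frac16+1,\frac16+2]$. If $x\in\frac12\Z$ then $r=-2mx$, and the pair is again unique.

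In particular $d_0>\frac16$. We also have $d_0\le\frac16+2$ everywhere, and $d_0\le\frac16+\eps$ at distance more than $2/\sqrt m$ from $U$. Therefore $\int_0^1d_0\le\frac16+3\eps+o(1)$.

Since $m$ is prime, Proposition~\ref{obstruct} provides, for each $p\in\Sigma$, a form $\phi_p$ whose support contains $p$ and no other position of depth greater than $\frac16$. These forms lie in $V(d_0)$. A very general $\phi_0\in V(d_0)$ thus has $d_{\phi_0}=d_0$, which proves (1). For the position $p$ attached to $x$ above, $\ini_x(\phi_p)$ is a monomial, which proves (2). The $\phi_p$ are linearly independent, so (3) follows from Lemmas~\ref{cover} and~\ref{big}.
\end{proof}

At composite index there may be obstructions. The next lemma confines their effect to a few coordinates.

\begin{lm}\label{linear}
Let $\Pi$ be a finite set, and let $Z\subseteq\C^\Pi$ be a subspace of codimension at most $\iota$. Call $p\in\Pi$ active if some vector of $Z$ is nonzero at $p$. There is a set $\Pi_0\subseteq\Pi$ of at most $2\iota$ elements with the following property. If $\Pi_0\subseteq\Pi'\subseteq\Pi$ and $p\in\Pi'$ is active, then some vector of $Z$ supported on $\Pi'$ is nonzero at $p$.
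\end{lm}

\begin{proof}
Write $Z$ as the space of linear relations among vectors $u_p\in\C^\iota$, $p\in\Pi$. Choose a basis of their span from among them. The expansions of the remaining vectors in this basis are relations that span $Z$. So each active basis vector occurs in the expansion of some remaining vector, and we select one such vector for each. Let $\Pi_0$ index the basis and the selected vectors. If $p\in\Pi'$ does not index a basis vector, use the expansion of $u_p$. If it does, use the expansion of the vector selected for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, item (2)]
Let $\delta>\frac16$ be rational. Choose $\eps<\frac1{24}$ with $\frac16+4\eps<\delta$, a large prime $m>6\delta$, and $\phi_0$ as in Proposition~\ref{seed}. Put $\delta_0=h(\phi_0)$, so that $\delta_0<\min(\delta,\frac13)$.

Let $v=\ord(\phi_0;0)$, a negative integer. With $E_w$ the Eisenstein series of weight $w$, the form $\psi=\Delta^vE_{2+2m-12v}A^m\in J^!_{2,m}$ has
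$$
d_\psi(x)=\tfrac16-v+m(x-x^2)\qquad(0\le x\le1).
$$
Let $\phi_1$ be a very general combination of $\phi_0$ and $\psi$, and put $d_1=d_{\phi_1}=\max(d_0,d_\psi)$ and $\delta_1=h(\phi_1)$. Then
$$
d_1\ge d_0,\qquad d_1(0)=d_0(0),\qquad \delta_1\ge m/6>\delta .
$$
Both $\delta_0$ and $\delta_1$ are rational, so we may write
$$
\frac{\delta-\delta_0}{\delta_1-\delta_0}=\frac sN
$$
with integers $0<s<N$. Put $M=4N^2m$. Since $\sigma_0(M)=o(N)$ for fixed $m$, we may multiply $s$ and $N$ by a common factor to arrange that $s\ge2\sigma_0(M)$.

We now work in index $M$. For $\nu=0,1$ the form $\phi_\nu(\tau,2Nz)$ has the function $D_\nu(x)=d_\nu(2Nx)$. Divide $\R/\Z$ into the $N$ \emph{cells}
$$
I_i=\Bigl\{x:\ \frac{i-1}{2N}\le\|x\|\le\frac i{2N}\Bigr\},\qquad1\le i\le N .
$$
The integral of $D_\nu$ over each cell is $\delta_\nu/N$, and $D_0=D_1$ at the endpoints of the cells.

Let $\Pi$ be the set of positions $p$ that satisfy $d_p\le D_1$ but not $d_p\le D_0$. They have depth greater than $\frac16$, and $\Pi$ is finite. For each $p\in\Pi$ the set where $d_p>D_0$ lies in a single cell. To see this, take $(n,r)\in p$. The function
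$$
D_0(x)-\bigl(\tfrac16-n-rx-Mx^2\bigr)
$$
is convex, so it is negative on an interval. That interval contains no endpoint of a cell, because $D_0=D_1\ge d_p$ there. The other pairs in $p$ give the images of this interval under the maps $x\mapsto\pm x+\lambda$, $\lambda\in\Z$. We say that $p$ belongs to this cell.

Let $Z$ be the image of $V(D_1)$ in $\C^\Pi$. Because $D_1>\frac16$, the space $V(D_1)$ contains every form whose positions of depth greater than $\frac16$ all lie in $\Pi$. By Proposition~\ref{obstruct}, the codimension of $Z$ is at most $\sigma_0(M)$. Take $\Pi_0$ from Lemma~\ref{linear}. Choose exactly $s$ cells, among them all those to which an element of $\Pi_0$ belongs. Let $\Pi'$ be the set of positions of $\Pi$ that belong to the chosen cells. Let $D$ equal $D_1$ on the chosen cells and $D_0$ on the others. Then $V(D)$ consists of the forms in $V(D_1)$ whose image in $\C^\Pi$ is supported on $\Pi'$.

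We claim that a very general $\phi\in V(D)$ has $d_\phi=D$. We have $d_\phi\ge D_0$ because $\phi_0(\tau,2Nz)\in V(D)$. Let $x$ be a point of a chosen cell with $D_1(x)>D_0(x)$. Some position $p$ in the support of $\phi_1(\tau,2Nz)$ has $d_p(x)=D_1(x)$. This $p$ is an active element of $\Pi'$, so it lies in the support of $\phi$ by Lemma~\ref{linear}. The claim follows, and it gives
$$
h(\phi)=\frac sN\,\delta_1+\frac{N-s}N\,\delta_0=\delta .
$$

It remains to check the hypotheses of Lemma~\ref{bertini}. The space $V(D)$ contains $\phi'(\tau,2Nz)$ for every $\phi'\in V(d_0)$, so it is big. By item (2) of Proposition~\ref{seed}, for each $x$ it contains a form whose initial polynomial at $x$ is a monomial. A common factor of $V(D)$ therefore has no corners, and so has index zero. Such a factor is a function of $\tau$ alone, and hence divides $\phi_0$. Since $\delta_0<\frac13$, it is a unit by Proposition~\ref{height}. Lemma~\ref{bertini} now gives $\delta\in\HH$.
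\end{proof}

\section{What happens below $1/8$ ?}

The examples of section~2 show that $\HH$ has limit points well below~$\frac18$. We expect that Boyd's picture is the correct one in this range.

\begin{conjecture}\label{below}
The closure of $\HH\cap(0,\frac18)$ is countable.
\end{conjecture}

We cannot prove this, but we can show that counting parameters stops at~$\frac18$. Let $\phi\in J^!_{k,m}$ be nonzero, with $m\ge1$, and let $n(r)$ be the convex function that bounds the convex hull of its support from below. Take an integer $v\le\ord(\phi;0)$ with $k-12v\ge0$. Inside the space of forms of order at least $v$ in $q$, the subspace $V(d_\phi)$ is defined by the equations $c(n,r)=0$ for $0\le r\le m$ and $v\le n<n(r)$. The number of unknowns minus the number of equations is
$$
\operatorname{vdim}(\phi)=\sum_{r=0}^m\Bigl(\dim M_{k-12v+2r}(\SL_2(\Z))-\lceil n(r)\rceil+v\Bigr).
$$

\begin{prop}
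We have $\operatorname{vdim}(\phi)\le m\bigl(h(\phi)-\frac18\bigr)+h(\phi)+O(m^{7/8})$, with an absolute implied constant.
\end{prop}

\begin{proof}
Write $h=h(\phi)$, $Q=\int_0^1d_\phi'(x)^2dx$ and $b(r)=\frac k{12}+\frac{r^2}{4m}-n(r)$. Let $s$ be the number of primitive lattice segments in one period, of length $2m$, of the graph of $n$. On such a segment of width $w$, the numbers $\lceil n(r)\rceil-n(r)$ have the sum $(w-1)/2$. For even $\ell\ge0$ the function $\dim M_\ell-(\ell+5)/12$ is periodic with mean zero. These facts and the trapezoid rule give
$$
\operatorname{vdim}(\phi)=\int_0^mb(r)\,dr+\frac{b(0)+b(m)}2-\frac m8+\frac s4+O(1).
$$
The functions $n(r)$ and $d_\phi(x)-\frac k{12}+mx^2$ are Legendre dual, and integration by parts over a period gives $\int_0^mb=mh-Q/4$. Also $b\le\max d_\phi\le h+\sqrt Q$.

An edge of width $w$ is a jump of size $w$ in $d_\phi'$. As $d_\phi'+2mx$ is nondecreasing, this forces $Q\ge w^3/(48m)$. The primitive segments of width at most $W$ have at most $W^2$ slopes modulo one, so
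$$
s\le2m/W+W^2(48mQ)^{1/3}.
$$
The terms involving $Q$ have a sum at most $O(W^3\sqrt m)$. Take $W=m^{1/8}$.
\end{proof}

Thus a form of large index and of height at most $\frac18-\eps$ solves an overdetermined linear system. Combinations of theta blocks do so, as in section~2. A proof of Conjecture~\ref{below} would have to account for all the forms that do.

\end{document}
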